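\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathpartir,xcolor}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dt}[1]{\textbf{\emph{#1}}}
\newcommand{\rn}[1]{\textsc{#1}}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\skipc}{\kw{skip}}
\newcommand{\hav}{\kw{hav}\;}
\newcommand{\IF}[2][]{\kw{if}^{#1}\;#2\;\kw{fi}}
\newcommand{\DO}[2][]{\kw{do}^{#1}\;#2\;\kw{od}}
\newcommand{\alt}{\mathbin{\talloblong}}
\newcommand{\alts}{\mathord{\talloblong}_i\,}
\newcommand{\true}{\mathit{true}}
\newcommand{\gcs}{\mathit{gcs}}
\newcommand{\pc}{\mathit{pc}}
\newcommand{\an}{\mathit{an}}
\newcommand{\enab}{\kw{enab}}
\newcommand{\lab}{\kw{lab}}
\newcommand{\labs}{\kw{labs}}
\newcommand{\okf}{\kw{okf}}
\newcommand{\aut}{\kw{aut}}
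\newcommand{\ins}{\kw{ins}}
\newcommand{\erase}{\kw{erase}}
\newcommand{\wpl}{\kw{wpl}}
\newcommand{\wpr}{\kw{wpr}}
\newcommand{\spc}[1]{{!}#1}
\newcommand{\tpc}[1]{{?}#1}
\newcommand{\lf}[1]{\langle #1]}
\newcommand{\rt}[1]{[#1\rangle}
\newcommand{\means}[1]{\llbracket #1\rrbracket}
\newcommand{\edge}[4]{#1\xrightarrow{#2,\;#3}#4}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\onlyE}[1]{\colorbox{black!12}{$#1$}}

\title{A short proof of alignment completeness\\ for relational Hoare logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A relational Hoare logic is alignment complete if every inductive-assertion proof
about a product of two programs can be replayed in the logic with essentially the same
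assertions. Nagasamudram, Banerjee and Naumann established this for their
$\forall\forall$ logic RHL+ and their $\forall\exists$ logic ERHL+. Their argument rests on a
long calculation in Kleene algebra with tests, which turns a program into a single loop,
followed by an analysis of 48 kinds of verification condition for each logic.
This paper gives one short proof for both logics. The single loop is justified by solving
the linear inequalities of the flow graph, and all verification conditions are handled by
one lemma about weakest preconditions. The proof has slightly weaker hypotheses
and needs no disjunction rule. A small variation confirms the conjecture that a stronger
conditional rule removes the determinacy restriction from the $\forall\exists$ theorem.
\end{abstract}

\noindent\emph{Key words and phrases:} relational Hoare logic; alignment completeness;
inductive assertion method; Kleene algebra with tests.

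\section{Introduction}\label{sec:intro}

Many requirements on software speak of two executions: an optimized program should compute
what the original does, and a public output should not reveal a secret input.
Such a requirement is usually easiest to prove when the executions are \emph{aligned}, so that
a simple relation between their stores holds at corresponding moments.
An alignment can be given by a product automaton, annotated with assertions in the manner of
Floyd~\cite{Floyd67}. It can also be implicit in a derivation in a relational Hoare
logic~\cite{Francez83,Benton04}.

Is the second method as good as the first? Completeness in the sense of Cook does not settle
the matter, since it can be had by reasoning about one program and then the other, at the price
of much stronger assertions. Nagasamudram and Naumann~\cite{NN21} therefore proposed
\emph{alignment completeness}: each annotated automaton should give rise to a derivation
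whose assertions are essentially those of the annotation. Nagasamudram, Banerjee and
Naumann~\cite{NBN25} proved it for general classes of automata and for two logics.
RHL+ deals with $\forall\forall$ properties, which constrain all pairs of runs.
ERHL+ deals with $\forall\exists$ properties, which ask that every left run be matched by some right run.

We reprove both theorems. The plan is that of~\cite{NBN25}: add a program counter,
rewrite each program into a loop that interprets its flow graph, and apply the relational loop rule
once. What changes is the treatment of the two laborious steps.

\underline{Challenge:} Prove that the loop equals the program, in Kleene algebra with tests (KAT).
In~\cite{NBN25} this is an induction in which each subcommand has a loop of its own, to be related to
the loop of the enclosing command. It draws on five families of axioms and five derived facts,
and all cases but one are left to a longer version~\cite{NBN25long}.
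We use one loop for the whole program and prove two inequalities.
The program is below the loop because it follows edges of the flow graph.
The loop is below the program because the program's continuations solve a system of
linear inequalities, of which the loop gives the least solution.

\underline{Challenge:} Prove the premises of the loop rule.
In~\cite{NBN25} they are divided into 6 left-only, 6 right-only and 36 joint cases, each with its
own verification condition, and the work is repeated for $\forall\exists$.
We give all edges one form and compute the weakest precondition of the \emph{whole} loop invariant.
Each premise is then an inclusion of sets, and it restates a hypothesis of the theorem.
The two logics differ in a quantifier and a variant.

\underline{Technical contributions:}
\begin{itemize}
\item A proof of the normal form theorem by two short structural inductions (Theorem~\ref{thm:nf}).
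\item One proof of alignment completeness for RHL+ and ERHL+, with an explicit list of the assertions
it uses (Theorem~\ref{thm:main}). It does without the disjunction rule, which the earlier proofs use.
\item A proof of the conjecture in~\cite[Section~8.1]{NBN25} about programs with nondeterministic
control (Theorem~\ref{thm:nondet}).
\end{itemize}
No lemma of~\cite{NBN25} and no completeness theorem for KAT is assumed.

\paragraph{Outline.}
Section~\ref{sec:overview} illustrates the argument.
Sections~\ref{sec:logics} and~\ref{sec:aut} recall the logics and the automata.
Section~\ref{sec:nf} proves the normal form theorem and Section~\ref{sec:complete} proves alignment
completeness. Section~\ref{sec:related} discusses related work and Section~\ref{sec:concl} concludes.

\section{Overview}\label{sec:overview}

Consider this command, with control points $1,2,3$ and exit point $4$:
\[ \DO[1]{x>0\to \kw{hav}^2\,y;\ x:=^3 x-y}. \]
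Write $\spc{n}$ for $\pc:=n$ and $\tpc{n}$ for the test $\pc=n$.
Give each edge of the flow graph a \emph{weight}, made of its guard, its action, and an assignment that
records its target:
\[ w_{12}=(x>0)\,\spc{2},\qquad w_{23}=(\hav y)\,\spc{3},\qquad
   w_{31}=(x:=x-y)\,\spc{1},\qquad w_{14}=\neg(x>0)\,\spc{4}. \]
The weights can be assembled in two ways:
\[ C=(w_{12}\,w_{23}\,w_{31})^*\,w_{14},\qquad
   W=(\tpc{1}\,w_{12}+\tpc{2}\,w_{23}+\tpc{3}\,w_{31}+\tpc{1}\,w_{14})^*\,\neg(\tpc{1}+\tpc{2}+\tpc{3}). \]
The first is the original program with assignments to $\pc$ inserted. It never reads $\pc$, so those
assignments can be erased later. The second is a single loop that takes one edge per iteration.

\paragraph{Two inequalities.}
We need $\spc{1}\,C=\spc{1}\,W$. For $\le$, note that each weight in $C$ is reached with $\pc$ set to
the source of its edge, so it is an iteration of $W$. For $\ge$, let $y_n$ be what remains of $C$ at point $n$:
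\[ y_4=1,\qquad y_1=C,\qquad y_3=w_{31}\,y_1,\qquad y_2=w_{23}\,y_3. \]
Then $w_{nm}\,y_m\le y_n$ for each edge. One use of star induction shows that $W$ is below the program
that reads $\pc$ and jumps to the corresponding $y_n$.

\paragraph{Alignment completeness.}
Once both programs are loops of this kind, a state of the product automaton is just a pair of stores,
with the control points held in $\pc$. The set of annotated states is an invariant of the automaton,
so it is an invariant of the two loops. The loop rule asks for little more.

\section{The programming language and its relational Hoare logics}\label{sec:logics}

The definitions in this section and the next are those of~\cite{NBN25}, in condensed notation.

\paragraph{Guarded commands.}
A \dt{store} maps a countably infinite set of variables to integers. Expressions $e$ are total.
Boolean expressions include $\true$ and tests $x=n$, and are closed under $\land,\lor,\neg$.
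\dt{Primitives} $a$ and \dt{commands} $c$, with integer labels $n$, are given by
\[ a::=\skipc\mid x:=e\mid\hav x,\qquad
   c::=a^n\mid c;c\mid\IF[n]{\gcs}\mid\DO[n]{\gcs}. \]
Here $\gcs$ is a nonempty list $\alts e_i\to c_i$ of guarded commands, and $\enab(\gcs)$ is the
disjunction of its guards. Commands are well typed, and $\enab(\gcs)$ must be valid in each $\IF{\gcs}$.
We write $\means{c}\,s\,t$ if $c$ has a terminating run from $s$ to $t$.
The primitive $\hav x$ assigns an arbitrary integer to $x$. Note that every primitive has a run from every store.
A command is \dt{control deterministic} if the guards of each of its conditionals and loops are mutually exclusive.

Let $\labs(c)$ be the set of labels in $c$ and let $\lab(c)$ be the first of them.
We write $\okf(c,f)$ if the labels of $c$ are distinct, positive, and different from $f$.
Labels play no role in the logics and are often omitted.

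\paragraph{Command equivalence.}
A KAT~\cite{Kozen97} is an idempotent semiring, ordered by $x\le y$ iff $x+y=y$, with a Boolean
subalgebra of tests and an operation ${}^*$ such that $1+xx^*=x^*=1+x^*x$ and the
\dt{star induction} laws hold:
\[ y+xz\le z\ \text{ implies }\ x^*y\le z,\qquad\qquad y+zx\le z\ \text{ implies }\ yx^*\le z. \]
All of $+$, $\cdot$, ${}^*$ are monotone, and $x\le x^*=x^*x^*$.
We read Boolean expressions as tests, with $\land,\lor$ as product and sum.
We read commands as KAT expressions: assignments and havocs are atoms, $\skipc$ is $1$, sequencing is product, and
\[ \IF{\alts e_i\to c_i}\ \text{ is }\ \textstyle\sum_i e_ic_i,\qquad
   \DO{\alts e_i\to c_i}\ \text{ is }\ \bigl(\sum_i e_ic_i\bigr)^*\,\neg\sum_i e_i. \]
Write $c\simeq d$ if $c=d$ follows from the KAT axioms and these hypotheses:
$e=0$ for each unsatisfiable $e$; and $e_0\,a\,\neg e_1=0$ for each assignment or havoc $a$ all of whose runs from
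$e_0$ end in $e_1$.

Given a variable $\pc$, abbreviate $\pc:=m$ to $\spc{m}$ and $\pc=m$ to $\tpc{m}$.
We need just two consequences of the hypotheses:
\begin{equation}\label{eq:hyp}
 e\le e'\ \text{ whenever $e$ implies $e'$},\qquad\qquad \spc{m}=\spc{m}\;\tpc{m}.
\end{equation}
The first holds because $e\,\neg e'=0$. Similarly $\neg\true=0$, so $\true=1$.
The second then follows from the hypothesis $\true\;\spc{m}\;\neg\tpc{m}=0$.

\paragraph{Relational specs and proof rules.}
Assertions $\cP,\cQ,\dots$ are sets of pairs of stores, for which we use logical notation.
The relation $\lf{e}$ says that $e$ holds in the left store, and $\rt{e}$ that it holds in the right.
A relation or function on pairs of stores is \dt{independent} of $x$ if changing $x$ in either store
does not affect it. It is \dt{finitely supported} if it is independent of all but finitely many variables.

Throughout, we work in one of two \dt{modes}: mode $\forall$ for RHL+, and mode $\exists$ for ERHL+.
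The phrase ``every/some'' means ``every'' in mode $\forall$ and ``some'' in mode $\exists$.
Text that is \colorbox{black!12}{shaded} is present in mode $\exists$ only. Define
\begin{align*}
\wpl(c,\cQ)&=\{(s,s')\mid (t,s')\in\cQ\text{ for every $t$ with }\means{c}\,s\,t\},\\
\wpr(c',\cQ)&=\{(s,s')\mid (s,t')\in\cQ\text{ for every/some $t'$ with }\means{c'}\,s'\,t'\}.
\end{align*}
The judgment $c\mid c':\cP\leadsto\cQ$ means $\cP\subseteq\wpl(c,\wpr(c',\cQ))$.
On primitives these operators are the familiar ones: the identity for $\skipc$, a substitution for $x:=e$,
and a quantifier for $\hav x$. The quantifier is existential on the right in mode $\exists$, and otherwise universal.

\begin{figure}[t]
\small
\begin{mathpar}
\inferrule[Left]{ }{a\mid\skipc:\wpl(a,\cQ)\leadsto\cQ}
\and
\inferrule[Right]{ }{\skipc\mid a:\wpr(a,\cQ)\leadsto\cQ}
\and
\inferrule[Seq]{c\mid c':\cP\leadsto\cX\\ d\mid d':\cX\leadsto\cQ}{c;d\mid c';d':\cP\leadsto\cQ}
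\and
\inferrule[Conseq]{\cP\subseteq\cP_1\\ c\mid c':\cP_1\leadsto\cQ_1\\ \cQ_1\subseteq\cQ}{c\mid c':\cP\leadsto\cQ}
\and
\inferrule[Rewrite]{c\mid c':\cP\leadsto\cQ\\ c\simeq d\\ c'\simeq d'}{d\mid d':\cP\leadsto\cQ}
\and
\inferrule[Ghost]{c\mid c':\cP\leadsto\cQ\\ x\text{ is a ghost in $c$ and $c'$}\\
  \cP,\cQ\text{ are independent of }x}{\erase(x,c)\mid\erase(x,c'):\cP\leadsto\cQ}
\and
\inferrule[Do]{{\begin{array}{ll}
 b\mid\skipc:\cQ\land\lf{e}\land\cL\leadsto\cQ & \text{for all $e\to b$ in $\gcs$}\\
 \skipc\mid b':\cQ\land\rt{e'}\land\cR\,\onlyE{\land\,U=v}\leadsto\cQ\,\onlyE{\land\,U\prec v}
   & \text{for all $e'\to b'$ in $\gcs'$ }\onlyE{\text{and }v\in D}\\
 b\mid b':\cQ\land\lf{e}\land\rt{e'}\land\neg\cL\land\neg\cR\leadsto\cQ
   & \text{for all $e\to b$ in $\gcs$, $e'\to b'$ in $\gcs'$}\\
 \cQ\subseteq(\lf{h}\Leftrightarrow\rt{h'})\lor(\cL\land\lf{h})\lor(\cR\land\rt{h'}) &
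 \end{array}}}
 {\DO{\gcs}\mid\DO{\gcs'}:\cQ\leadsto\cQ\land\neg\lf{h}\land\neg\rt{h'}}
\end{mathpar}
\caption{The rules we use. In \rn{Do}, $h=\enab(\gcs)$, $h'=\enab(\gcs')$, and $U$ maps pairs of
stores to a well-ordered set $(D,\prec)$.}\label{fig:rules}
\end{figure}

Figure~\ref{fig:rules} shows the rules we use. The schemes \rn{Left} and \rn{Right} collect the five axioms
for primitives in~\cite{NBN25}. A variable $x$ is a \dt{ghost} in $c$ if it occurs only in assignments to $x$
and havocs of $x$, and $\erase(x,c)$ replaces these by $\skipc$.
The full logics also have a rule for conditionals, an axiom for the precondition $\mathit{false}$, and a rule
\rn{Disj} that combines two judgments by taking the disjunction of their preconditions.

\begin{lemma}[straight-line code]\label{lem:line}
Let $b$ and $b'$ be sequences of primitives. If $\cP\subseteq\wpl(b,\wpr(b',\cQ))$, then
$b\mid b':\cP\leadsto\cQ$ is provable.
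\end{lemma}
\begin{proof}
We have $\wpl(a;d,\cX)=\wpl(a,\wpl(d,\cX))$, and likewise for $\wpr$. So \rn{Seq} composes instances of \rn{Left}
for the primitives of $b$, followed by instances of \rn{Right} for those of $b'$, into
\[ b;\skipc;\dots;\skipc\ \mid\ \skipc;\dots;\skipc;b'\ :\ \wpl(b,\wpr(b',\cQ))\leadsto\cQ. \]
Delete the extra skips by \rn{Rewrite} and apply \rn{Conseq}.
\end{proof}

\section{Alignment automata, adequacy, and annotations}\label{sec:aut}

\subsection{Automata from programs}

An \dt{edge} $\edge{n}{e}{a}{m}$ has a source $n$, a guard $e$, a primitive $a$, and a target $m$.
The set $E(d,m)$ of edges of command $d$ with exit label $m$ is defined as follows,
where $\gcs$ is $\alts e_i\to d_i$ and $n_i=\lab(d_i)$.
\begin{align*}
E(a^n,m)&=\{\edge{n}{\true}{a}{m}\}\\
E(d_1;d_2,\,m)&=E(d_1,\lab(d_2))\cup E(d_2,m)\\
E(\IF[n]{\gcs},m)&=\textstyle\bigcup_i\bigl(\{\edge{n}{e_i}{\skipc}{n_i}\}\cup E(d_i,m)\bigr)\\
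E(\DO[n]{\gcs},m)&=\textstyle\bigcup_i\bigl(\{\edge{n}{e_i}{\skipc}{n_i}\}\cup E(d_i,n)\bigr)
   \cup\{\edge{n}{\neg\enab(\gcs)}{\skipc}{m}\}
\end{align*}

\begin{definition}
Suppose $\okf(c,f)$. The automaton $\aut(c,f)$ has \dt{control points} $\labs(c)\cup\{f\}$, of which
$\lab(c)$ is initial and $f$ is final. Its states are pairs $(n,s)$ of a control point and a store.
It has a transition $(n,s)\mapsto(m,t)$ iff some edge $\edge{n}{e}{a}{m}$ of $E(c,f)$ has $e$ true in $s$
and $\means{a}\,s\,t$.
\end{definition}

This is the automaton of~\cite[Section~4.3]{NBN25} with the small-step semantics unfolded: the exit label that
the recursion passes to a subcommand is its ``following successor'' there.
Two facts are immediate. No edge leaves $f$, while for $n\in\labs(c)$ and any store, at least one edge
leaving $n$ has a true guard. If $c$ is control deterministic, exactly one does.

\subsection{Alignment automata and their annotations}

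Fix $\aut(c,f)$ and $\aut(c',f')$, with initial control points $n_0$ and $n_0'$.
A \dt{product state} is a pair $(\sigma,\sigma')$ of their states.
For a set $X$ of product states and control points $i,j$, let $X(i,j)$ be the store relation
$\{(s,s')\mid((i,s),(j,s'))\in X\}$. For a function $V$ on product states, let
$V(i,j)(s,s')=V((i,s),(j,s'))$.

\begin{definition}
Let $L,R,J$ be sets of product states that are \dt{live}: $\sigma$ has a successor if
$(\sigma,\sigma')\in L\cup J$, and $\sigma'$ has one if $(\sigma,\sigma')\in R\cup J$.
The \dt{alignment automaton} for $L,R,J$ steps from $(\sigma,\sigma')$ to
\begin{itemize}
\item $(\tau,\sigma')$, if $(\sigma,\sigma')\in L$ and $\sigma\mapsto\tau$;
\item $(\sigma,\tau')$, if $(\sigma,\sigma')\in R$ and $\sigma'\mapsto\tau'$;
\item $(\tau,\tau')$, if $(\sigma,\sigma')\in J$, $\sigma\mapsto\tau$ and $\sigma'\mapsto\tau'$.
\end{itemize}
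In mode $\exists$ the automaton is \dt{filtered}: a further set $K$ is given, and only steps that end in $K$ are kept.
\end{definition}

An \dt{annotation} for $\cS\leadsto\cT$ assigns a store relation $\an(i,j)$ to each pair of control points, such that
$\cS\subseteq\an(n_0,n_0')$ and $\an(f,f')\subseteq\cT$.
Let $I$ be the set of product states with $I(i,j)=\an(i,j)$ for all $i,j$.
The annotation is \dt{valid} if $I$ is closed under steps. This is the conjunction of Floyd's verification conditions.

\begin{definition}\label{def:adequate}
The automaton is \dt{adequate for $\an$} if each state of $I$ lies in $L\cup R\cup J$ or has control $(f,f')$.
In mode $\exists$ there must also be a \dt{variant} $V$, from product states to a well-ordered set $(D,\prec)$, such that
for all $(\sigma,\sigma')\in I$:
\begin{itemize}
\item if $(\sigma,\sigma')\in L$ and $\sigma\mapsto\tau$, then $(\tau,\sigma')\in K$;
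\item if $(\sigma,\sigma')\in R$, then some successor $\tau'$ of $\sigma'$ has $(\sigma,\tau')\in K$ and
 $V(\sigma,\tau')\prec V(\sigma,\sigma')$;
\item if $(\sigma,\sigma')\in J$ and $\sigma\mapsto\tau$, then some successor $\tau'$ of $\sigma'$ has $(\tau,\tau')\in K$.
\end{itemize}
\end{definition}
In mode $\exists$ this is the \emph{adequate filtering} of~\cite[Section~9.1]{NBN25}.
The next lemma is our only use of $K$.

\begin{lemma}\label{lem:step}
Let $\an$ be valid, let the automaton be adequate for $\an$, and let $(\sigma,\sigma')\in I$.
\begin{itemize}
\item[\upshape(L)] If $(\sigma,\sigma')\in L$ and $\sigma\mapsto\tau$, then $(\tau,\sigma')\in I$.
\item[\upshape(R)] If $(\sigma,\sigma')\in R$, then every/some successor $\tau'$ of $\sigma'$ has
 $(\sigma,\tau')\in I$ $\onlyE{\text{and }V(\sigma,\tau')\prec V(\sigma,\sigma')}$.
\item[\upshape(J)] If $(\sigma,\sigma')\in J$ and $\sigma\mapsto\tau$, then every/some successor $\tau'$ of $\sigma'$ has
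 $(\tau,\tau')\in I$.
\end{itemize}
\end{lemma}
\begin{proof}
In mode $\forall$ this is validity. In mode $\exists$, the steps provided by Definition~\ref{def:adequate} end in $K$.
So they are steps of the filtered automaton, and by validity they end in $I$.
\end{proof}

\section{Automaton normal form}\label{sec:nf}

Suppose $\okf(c,f)$, let $n_0=\lab(c)$, and let $\pc$ be a variable that does not occur in $c$.
The \dt{interpreter} $W$ of $c$ is the $\kw{do}$-loop that has one guarded command
\[ \tpc{n}\land e\ \to\ a;\spc{m} \qquad\text{for each edge }\edge{n}{e}{a}{m}\text{ of }E(c,f). \]
Call the KAT expression $e\,a\,\spc{m}$ the \dt{weight} of this edge.
Let $g$ be the sum of $\tpc{n}\,e\,a\,\spc{m}$ over all edges, and let $h$ be the disjunction of the guards of $W$.
Thus $W=g^*\,\neg h$ in KAT. Since a true guard leaves every control point but $f$,
\begin{equation}\label{eq:h}
 h\ \text{ is equivalent to }\ \textstyle\bigvee_{n\in\labs(c)}\tpc{n}.
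\end{equation}

The \dt{instrumented command} $\ins(d,m)$ is $d$ with the target of each edge recorded in $\pc$.
As before, $\gcs$ is $\alts e_i\to d_i$ and $n_i=\lab(d_i)$.
\begin{align*}
\ins(a^n,m)&=a;\spc{m}\\
\ins(d_1;d_2,\,m)&=\ins(d_1,\lab(d_2));\,\ins(d_2,m)\\
\ins(\IF[n]{\gcs},m)&=\IF{\alts e_i\to\spc{n_i};\ins(d_i,m)}\\
\ins(\DO[n]{\gcs},m)&=\DO{\alts e_i\to\spc{n_i};\ins(d_i,n)};\ \spc{m}
\end{align*}
Write $w_i$ for the weight of the edge from $n$ to $n_i$, and $w$ for the weight of the edge from $n$ to $m$.
In KAT the first, third and fourth clauses read
\begin{equation}\label{eq:ins}
 w,\qquad \textstyle\sum_i w_i\,\ins(d_i,m),\qquad \bigl(\sum_i w_i\,\ins(d_i,n)\bigr)^*\,w.
\end{equation}
All inequalities in this section are derived from the KAT axioms and~\eqref{eq:hyp}.

\begin{lemma}[the program follows edges]\label{lem:paths}
$\tpc{n_0}\;\ins(c,f)\le g^*\,\tpc{f}$.
\end{lemma}
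\begin{proof}
Say that $u$ \emph{leads from $n$ to $m$} if $\tpc{n}\,u\le g^*\,\tpc{m}$.
\begin{itemize}
\item The weight of an edge of $E(c,f)$ leads from its source to its target, because
 $\tpc{n}\,e\,a\,\spc{m}=\tpc{n}\,e\,a\,\spc{m}\,\tpc{m}\le g\,\tpc{m}$.
\item If $u$ and $u'$ lead from $n$ to $m$, so does $u+u'$.
\item If $u$ leads from $n$ to $k$ and $u'$ from $k$ to $m$, then $uu'$ leads from $n$ to $m$, because
 $\tpc{n}\,uu'\le g^*\,\tpc{k}\,u'\le g^*g^*\,\tpc{m}$.
\item If $u$ leads from $n$ to $n$, so does $u^*$, by star induction from $\tpc{n}+g^*\,\tpc{n}\,u\le g^*\,\tpc{n}$.
\end{itemize}
By induction on $d$, using~\eqref{eq:ins}, it follows that $\ins(d,m)$ leads from $\lab(d)$ to $m$
whenever $E(d,m)\subseteq E(c,f)$.
\end{proof}

A \dt{solution} for $E(d,m)$ is a family of KAT expressions $y_k$, for $k\in\labs(d)\cup\{m\}$, such that
\[ e\,a\,\spc{l}\;y_l\ \le\ y_k\qquad\text{for each edge }\edge{k}{e}{a}{l}\text{ of }E(d,m). \]

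\begin{lemma}[continuations form a solution]\label{lem:solution}
If $\okf(d,m)$, then for every $y$ there is a solution for $E(d,m)$ with $y_m=y$ and $y_{\lab(d)}=\ins(d,m)\,y$.
\end{lemma}
\begin{proof}
By induction on $d$. Set $y_m=y$ and $y_{\lab(d)}=\ins(d,m)\,y$.
The other members come from the induction hypothesis. As labels are distinct, the families obtained for different
subcommands overlap only at exit labels, where they are chosen to agree.

\emph{Case $a^n$.} The only edge requires $w\,y\le y_n$, which is an equality.

\emph{Case $d_1;d_2$.} Solve $E(d_2,m)$ for $y$, and then $E(d_1,\lab(d_2))$ for $y_{\lab(d_2)}=\ins(d_2,m)\,y$.
This gives $y_{\lab(d)}$ the required value, and there are no other edges.

\emph{Case $\IF[n]{\gcs}$.} Solve each $E(d_i,m)$ for $y$. The remaining edges go from $n$ to $n_i$, and
$w_i\,y_{n_i}=w_i\,\ins(d_i,m)\,y\le y_n$ by~\eqref{eq:ins}.

\emph{Case $\DO[n]{\gcs}$.} Solve each $E(d_i,n)$ for $y_n$. Unfolding the star in~\eqref{eq:ins} once gives
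\[ y_n\ =\ w\,y+\textstyle\sum_i w_i\,\ins(d_i,n)\,y_n\ =\ w\,y_m+\sum_i w_i\,y_{n_i}, \]
which covers the remaining edges, namely those that leave $n$.
\end{proof}

\begin{theorem}[normal form]\label{thm:nf}
$\spc{n_0};W\ \simeq\ \spc{n_0};\ins(c,f)$.
\end{theorem}
\begin{proof}
We have $\tpc{f}\le\neg h$ by~\eqref{eq:h}, so Lemma~\ref{lem:paths} gives
\[ \spc{n_0}\;\ins(c,f)\ =\ \spc{n_0}\;\tpc{n_0}\;\ins(c,f)\ \le\ \spc{n_0}\;g^*\,\tpc{f}\ \le\ \spc{n_0}\;W. \]
For the converse, Lemma~\ref{lem:solution} gives a solution for $E(c,f)$ with $y_f=1$ and $y_{n_0}=\ins(c,f)$. Put
\[ z\ =\ \neg h+\textstyle\sum_{n\in\labs(c)}\tpc{n}\;y_n. \]
By~\eqref{eq:h}, and because the tests $\tpc{n}$ are disjoint, we have $\tpc{m}\,z=\tpc{m}\,y_m$ for every control point $m$,
including $f$. Hence $\spc{m}\,z=\spc{m}\,y_m$. Summing over the edges,
\[ g\,z\ =\ \textstyle\sum\tpc{n}\,e\,a\,\spc{m}\;y_m\ \le\ \sum\tpc{n}\;y_n\ \le\ z. \]
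Also $\neg h\le z$, so star induction gives $W=g^*\,\neg h\le z$.
Therefore $\spc{n_0}\,W\le\spc{n_0}\,z=\spc{n_0}\,\ins(c,f)$.
\end{proof}

\section{RHL+ and ERHL+ are alignment complete}\label{sec:complete}

\subsection{Alignment completeness}

The substance of alignment completeness lies in the restriction on assertions, so we make that
part of the statement. For an annotated automaton, the \dt{basic relations} are the following,
where $i,j$ range over control points.
\begin{itemize}
\item $\cS$, $\cT$, $L(i,j)$ and $R(i,j)$.
\item $\lf{\tpc{i}}$ and $\rt{\tpc{j}}$, as well as $\lf{e}$ and $\rt{e'}$ for guards $e$ of $c$ and $e'$ of $c'$.
\item $\wpl(a,\wpr(a',\an(i,j)))$, where $a$ is $\skipc$ or a primitive of $c$, and $a'$ is $\skipc$ or a primitive of $c'$.
\item In mode $\exists$, also $V(i,j)=v$ and $\wpr(a',\,\an(i,j)\land V(i,j)\prec v)$, for such $a'$ and for $v\in D$.
\end{itemize}
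The third item consists of the $\an(i,j)$ themselves, together with the substitution instances and
quantifications of them that already occur in the verification conditions.

\begin{theorem}\label{thm:main}
In either mode, assume that:
\begin{itemize}
\item[\upshape(a)] $\okf(c,f)$ and $\okf(c',f')$ hold, \colorbox{black!12}{and $c'$ is control deterministic};
\item[\upshape(b)] $\an$ is a valid annotation, for $\cS\leadsto\cT$, of an alignment automaton of $\aut(c,f)$ and $\aut(c',f')$;
\item[\upshape(c)] the automaton is adequate for $\an$, \colorbox{black!12}{with variant $V$};
\item[\upshape(d)] each $\an(i,j)$ \colorbox{black!12}{and each $V(i,j)$} is finitely supported.
\end{itemize}
Then $c\mid c':\cS\leadsto\cT$ is provable by the rules of Figure~\ref{fig:rules}.
Every pre- and postcondition in the proof, and both alignment conditions in its one use of \rn{Do},
are Boolean combinations of basic relations.
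\end{theorem}

Mode $\forall$ is the theorem of~\cite[Section~7.1]{NBN25} and mode $\exists$ is that of~\cite[Section~9.2]{NBN25}.
Those statements also require finite support of $\cS,\cT,L,R$ and $J$, which we do not need.

\begin{proof}
By (d), choose a variable $\pc$ that occurs in neither $c$ nor $c'$, and of which every $\an(i,j)$ and $V(i,j)$ is independent.
Let $W$ and $W'$ be the interpreters of $c$ and $c'$, with guard disjunctions $h$ and $h'$.
A store $s$ in which $\pc$ holds a control point represents the state $\hat s=(s(\pc),s)$.
A set $X$ of product states is then represented by the store relation
\[ \tilde X\ =\ \{(s,s')\mid(\hat s,\hat s')\in X\}\ =\ \textstyle\bigvee_{i,j}\ \lf{\tpc{i}}\land\rt{\tpc{j}}\land X(i,j). \]
Let $\tilde V(s,s')=V(\hat s,\hat s')$, with some fixed value in $D$ where this is undefined.
We apply \rn{Do} to $W$ and $W'$ with
\[ \cQ=\tilde I,\qquad\cL=\tilde L,\qquad\cR=\tilde R,\qquad\onlyE{U=\tilde V}. \]

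The transitions from $\hat s$ correspond to the runs from $s$ of the bodies enabled in $W$.
Indeed, an edge $\edge{n}{e}{a}{m}$ takes $\hat s$ to $(m,t)$ exactly when $\tpc{n}\land e$ holds in $s$ and $\means{a}\,s\,t$,
and then the body $a;\spc{m}$ takes $s$ to $t[\pc\mapsto m]$.
The state represented by this store differs from $(m,t)$ only in the value of the variable $\pc$, which affects neither $I$ nor $V$.
So we may identify the two. The same holds for $W'$.

\paragraph{Side condition.}
Let $(s,s')\in\cQ$. If $(\hat s,\hat s')\in L$, then $\hat s$ has a successor by liveness, so $\cL\land\lf{h}$ holds.
If it is in $R$, then $\cR\land\rt{h'}$ holds likewise. If it is in $J$, then both $\lf{h}$ and $\rt{h'}$ hold.
By (c), the only other possibility is that control is at $(f,f')$, and then neither holds.

\paragraph{Premises.}
The bodies are sequences of primitives. So by Lemma~\ref{lem:line} it is enough to prove these inclusions,
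for all $e\to b$ in $W$, all $e'\to b'$ in $W'$, and (in mode $\exists$) all $v\in D$:
\begin{align*}
 \cQ\land\lf{e}\land\cL\ &\subseteq\ \wpl(b,\cQ),\\
 \cQ\land\rt{e'}\land\cR\,\onlyE{\land\,\tilde V=v}\ &\subseteq\ \wpr(b',\,\cQ\,\onlyE{\land\,\tilde V\prec v}),\\
 \cQ\land\lf{e}\land\rt{e'}\land\neg\cL\land\neg\cR\ &\subseteq\ \wpl(b,\wpr(b',\cQ)).
\end{align*}
Take $(s,s')$ in a left-hand side, so that $(\hat s,\hat s')\in I$.
If $e$ holds in $s$, every run of $b$ from $s$ is a transition from $\hat s$. Thus the first inclusion is Lemma~\ref{lem:step}(L).

If $e'$ holds in $s'$, then whatever is true of every/some transition from $\hat s'$ is true of every/some run of $b'$ from $s'$.
In mode $\forall$, this is because each such run is a transition. In mode $\exists$, control determinacy makes $e'$ the only
true guard of $W'$, so each transition is such a run. Thus the second inclusion is Lemma~\ref{lem:step}(R).

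In the third inclusion, control is not at $(f,f')$ because $e$ holds in $s$. The state is in neither $L$ nor $R$,
so by (c) it is in $J$. Thus the third inclusion is Lemma~\ref{lem:step}(J).

\paragraph{Finishing the proof.}
Rule \rn{Do} now gives $W\mid W':\cQ\leadsto\cQ\land\neg\lf{h}\land\neg\rt{h'}$.
By~\eqref{eq:h} this postcondition is contained in $\an(f,f')$.
Lemma~\ref{lem:line} gives $\spc{n_0}\mid\spc{n_0'}:\an(n_0,n_0')\leadsto\cQ$.
So \rn{Seq} and \rn{Conseq} prove the spec $\an(n_0,n_0')\leadsto\an(f,f')$ for $\spc{n_0};W$ and $\spc{n_0'};W'$.
By Theorem~\ref{thm:nf} and \rn{Rewrite},
\[ \spc{n_0};\ins(c,f)\ \mid\ \spc{n_0'};\ins(c',f')\ :\ \an(n_0,n_0')\leadsto\an(f,f'). \]
Here $\pc$ is a ghost in both commands and the spec is independent of it, so \rn{Ghost} applies.
Erasure leaves $c$ and $c'$ with some skips inserted, and \rn{Rewrite} deletes these because $\skipc$ is the unit of KAT.
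Finally, \rn{Conseq} gives $c\mid c':\cS\leadsto\cT$.

\paragraph{The assertions used.}
The alignment conditions, and the assertions in the judgments written out above and in the premises of \rn{Do}, are visibly
Boolean combinations of basic relations. The others arise in Lemma~\ref{lem:line}, starting from a postcondition
$\bigvee_{i,j}\lf{\tpc{i}}\land\rt{\tpc{j}}\land F(i,j)$. Here $F(i,j)$ is $\an(i,j)$, except in the right-only premises of
mode $\exists$, where it is $\an(i,j)\land V(i,j)\prec v$.
Working backwards through $a';\spc{m'}$ on the right and then $a;\spc{m}$ on the left, we meet in turn
\begin{gather*}
 \textstyle\bigvee_i\lf{\tpc{i}}\land F(i,m'),\qquad \bigvee_i\lf{\tpc{i}}\land\wpr(a',F(i,m')),\\
 \wpr(a',F(m,m')),\qquad\wpl(a,\wpr(a',F(m,m'))).
\end{gather*}
This is because $F$ is independent of $\pc$, and a primitive always has a run and leaves the other side's store unchanged.
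A right-only premise uses only the first two of these, and a left-only premise uses their mirror images.
The initial assignments are the case $a=a'=\skipc$. Each relation used is a Boolean combination of basic ones.
\end{proof}

\subsection{Digression on control determinacy}

Control determinacy was used once, to know that the transition promised by Lemma~\ref{lem:step} belongs to the
guarded command at hand. In~\cite[Section~8.1]{NBN25} it is conjectured that the restriction can be removed if the
rules for conditionals and loops are strengthened. The proposed conditional rule, for mode $\exists$, is
\begin{mathpar}
\inferrule[eIfX]{{\begin{array}{l}
 \text{for each $e\to b$ in $\gcs$ there is $G\subseteq\gcs'$ such that }\cP\land\lf{e}\subseteq\rt{\enab(G)}\\
 \text{and }\ b\mid b':\cP\land\lf{e}\land\rt{e'}\leadsto\cQ\ \text{ for all $e'\to b'$ in $G$}
 \end{array}}}
 {\IF{\gcs}\mid\IF{\gcs'}:\cP\leadsto\cQ}
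\end{mathpar}
It turns out that the loop rule can stay as it is.

\begin{theorem}\label{thm:nondet}
Assume the hypotheses of Theorem~\ref{thm:main} in mode $\exists$, except for control determinacy.
Then $c\mid c':\cS\leadsto\cT$ is provable in ERHL+ extended with \rn{eIfX}.
Each assertion used has the form $\cX$ or $\wpl(\hav x,\cX)$, where $\cX$ is a Boolean combination of basic relations and
$\hav x$ occurs in $c$.
\end{theorem}
\begin{proof}
Let $W'$ be $\DO{\gcs'}$ and put $B'=\IF{\gcs'\alt\neg h'\to\skipc}$.
Each guard of $\gcs'$ is below $h'$, so $W'\simeq\DO{h'\to B'}$. For a relation $\cX$, define
\[ N(\cX)\ =\ \textstyle\bigvee_{e'\to b'\text{ in }\gcs'}\ \rt{e'}\land\wpr(b',\cX). \]
For each disjunct we can prove $\skipc\mid B':\rt{e'}\land\wpr(b',\cX)\leadsto\cX$. To do so, rewrite $\skipc$ as
$\IF{\true\to\skipc}$ and apply \rn{eIfX} with $G=\{e'\to b'\}$; its premise holds by Lemma~\ref{lem:line}.
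So \rn{Disj} gives $\skipc\mid B':N(\cX)\leadsto\cX$.
With Lemma~\ref{lem:line}, \rn{Seq} and \rn{Rewrite}, we also get $b\mid B':\wpl(b,N(\cX))\leadsto\cX$ for each body $b$ of $W$.

Now repeat the proof of Theorem~\ref{thm:main}, applying \rn{Do} to $W$ and $\DO{h'\to B'}$ and then rewriting the latter to $W'$.
The right-only and joint premises reduce to inclusions in $N(\cQ\land\tilde V\prec v)$ and $\wpl(b,N(\cQ))$.
Since $N(\cX)$ says that some transition on the right leads into $\cX$, these are Lemma~\ref{lem:step}(R) and~(J).

Both values of $N$ used here are Boolean combinations of basic relations, as computed before.
For left assignments, $\wpl$ commutes with Boolean operations, so the only new assertions are the preconditions of left havocs.
\end{proof}

\section{Related work}\label{sec:related}

Alignment completeness is due to Nagasamudram and Naumann~\cite{NN21}, who proved it for several special
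forms of automata by derivations that follow the program text.
The general $\forall\forall$ theorem first appeared in a preprint of Banerjee, Nagasamudram and Naumann~\cite{BNN22},
and the $\forall\exists$ theorem in~\cite{NBN25,NBN25long}. We know of no other proofs of either.
From these works we take the logics, the automata, the statement of the normal form theorem (up to the placement of the
assignments to $\pc$), the loop invariant, and the final steps of rewriting and erasure.
The loop rule originates with Beringer~\cite{Beringer11}.
What is new here is the argument of Section~\ref{sec:nf}, the uniform treatment of the premises and of the two logics,
and Theorem~\ref{thm:nondet}.

That every program can be simulated by one loop is a folk theorem, whose history is told by Harel~\cite{Harel80}.
Hoare, He and Sampaio~\cite{HHS93} derive a normal form with a program counter from refinement laws.
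Proofs of the folk theorem in KAT and an extension of it are given by Kozen~\cite{Kozen97} and by
Grathwohl, Kozen and Mamouras~\cite{GKM14}.

The ideas behind Section~\ref{sec:nf} are classical in automata theory. Viewing an automaton as the least solution of a
linear system is the basis of the algebraic proofs of Kleene's theorem~\cite{Conway71,Kozen94}, which Angus and
Kozen~\cite{AK01} adapt to flowchart schemes. The expressions $y_n$ of Lemma~\ref{lem:solution} play the role of the
continuations of Berry and Sethi~\cite{BS86}. We need neither matrices nor the completeness of KAT~\cite{KS96},
because the assignments to $\pc$ let the single expression $z$ stand for the whole solution.
Lemma~\ref{lem:line} is the usual weakest-precondition calculation~\cite{Dijkstra75}, done on two sides.

Among recent works, Nagasamudram et al.~\cite{NBKN25} carry filtering over to structured product programs, and develop
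weakest preconditions for them. Dardinier, Martin\v{c}ek and M\"uller~\cite{DMM26} give a logic with state-dependent loop
alignment and arbitrary quantifier alternation, whose rules also treat the two quantifiers dually.
They prove it relatively complete, a property that does not concern the assertions of a given automaton.

\section{Conclusion}\label{sec:concl}

Alignment completeness of RHL+ and ERHL+ comes down to two observations.
A program and its interpreter are equal in KAT because the program follows the edges of its flow graph and its continuations
solve the inequalities of that graph. The premises of the loop rule, applied to two interpreters, say that the annotated
states are closed under steps. Neither observation calls for tables of verification conditions or for the disjunction rule.

Our derivations, like the earlier ones, flatten both programs completely. The problem posed in~\cite{NBN25}, of achieving
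alignment completeness with as little rewriting as possible, is not addressed here.

\begin{thebibliography}{99}
\small

\bibitem{AK01}
A.~Angus and D.~Kozen. Kleene algebra with tests and program schematology. Technical report, Cornell University, 2001.

\bibitem{BNN22}
A.~Banerjee, R.~Nagasamudram and D.~A. Naumann. Making relational Hoare logic alignment complete. arXiv:2212.10338, 2022.

\bibitem{Benton04}
N.~Benton. Simple relational correctness proofs for static analyses and program transformations. In \emph{POPL}, 2004.

\bibitem{Beringer11}
L.~Beringer. Relational decomposition. In \emph{Interactive Theorem Proving}, 2011.

\bibitem{BS86}
G.~Berry and R.~Sethi. From regular expressions to deterministic automata. \emph{Theoretical Computer Science} 48, 1986.

\bibitem{Conway71}
J.~H. Conway. \emph{Regular Algebra and Finite Machines}. Chapman and Hall, 1971.

\bibitem{DMM26}
T.~Dardinier, M.~Martin\v{c}ek and P.~M\"uller. Hyper Hoare logic, relationally (extended version). arXiv:2612.08364, 2026.

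\bibitem{Dijkstra75}
E.~W. Dijkstra. Guarded commands, nondeterminacy and formal derivation of programs.
\emph{Communications of the ACM} 18(8), 1975.

\bibitem{Floyd67}
R.~W. Floyd. Assigning meanings to programs. In \emph{Mathematical Aspects of Computer Science}, AMS, 1967.

\bibitem{Francez83}
N.~Francez. Product properties and their direct verification. \emph{Acta Informatica} 20, 1983.

\bibitem{GKM14}
N.~B.~B. Grathwohl, D.~Kozen and K.~Mamouras. KAT + B! In \emph{CSL-LICS}, 2014.

\bibitem{Harel80}
D.~Harel. On folk theorems. \emph{Communications of the ACM} 23(7), 1980.

\bibitem{HHS93}
C.~A.~R. Hoare, J.~He and A.~Sampaio. Normal form approach to compiler design. \emph{Acta Informatica} 30, 1993.

\bibitem{Kozen94}
D.~Kozen. A completeness theorem for Kleene algebras and the algebra of regular events.
\emph{Information and Computation} 110(2), 1994.

\bibitem{Kozen97}
D.~Kozen. Kleene algebra with tests. \emph{ACM Transactions on Programming Languages and Systems} 19(3), 1997.

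\bibitem{KS96}
D.~Kozen and F.~Smith. Kleene algebra with tests: completeness and decidability. In \emph{Computer Science Logic}, 1996.

\bibitem{NBKN25}
R.~Nagasamudram, A.~Banerjee, J.~Kanjamala and D.~A. Naumann.
Forall-exists relational verification by filtering to forall-forall. arXiv:2509.04777, 2025.

\bibitem{NBN25}
R.~Nagasamudram, A.~Banerjee and D.~A. Naumann. Alignment complete relational Hoare logics for some and all.
\emph{Logical Methods in Computer Science} 21(4), 21:1--21:68, 2025.

\bibitem{NBN25long}
R.~Nagasamudram, A.~Banerjee and D.~A. Naumann. Long version of~\cite{NBN25}. arXiv:2307.10045v5.

\bibitem{NN21}
R.~Nagasamudram and D.~A. Naumann. Alignment completeness for relational Hoare logics. In \emph{LICS}, 2021. arXiv:2101.11730.

\end{thebibliography}
\end{document}
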